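# Classification of rank-one transformations with bounded parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rank-one transformations with bounded parameters up to measure theoretical isomorphism. Neither commensurability nor non-rigidity nor total ergodicity is assumed. Two such maps, other than odometers, are isomorphic if and only if, after a prescribed regrouping, their $(C,F)$-parameters differ only by shifts of long periodic patterns whose reciprocal lengths are summable. For non-rigid maps this reduces to the condition that governs topological conjugacy. We also find all ergodic joinings, the factors and the centralizers. In particular, every totally ergodic map in this class is simple and prime, and any two of them are isomorphic or disjoint. The isomorphism relation on the class is not classifiable by countable structures.

## 0. Introduction

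The aim of this paper is to decide from the parameters when two rank-one transformations with bounded parameters are isomorphic. Danilenko classified the $(C,F)$-actions up to topological conjugacy in [Da, Theorems A and C]. Extending the work of Gao and Hill [GaHi2], [Hi], he also obtained a measure theoretical counterpart [Da, Theorem J]. It concerns two rank-one transformations with bounded parameters such that $F_n=F_n'$ eventually and one of them is not rigid. They are isomorphic if and only if $C_n=C_n'$ eventually. We remove both assumptions. Commensurability turns out to be automatic after a regrouping of the parameters, whereas allowing rigidity changes the answer.

Let $T$ be the probability preserving rank-one transformation with parameters $(C_n,F_{n-1})_{n\ge1}$, where $F_n=\{0,\dots,h_n-1\}$. The parameters are *bounded by $R$* if $r_n:=\#C_n\le R$ and at most $R$ spacers are put over each subtower, including the last one. The *gaps* of a subset of $\mathbb Z_+$ are the differences of its consecutive elements. Read in order, they form its *gap word*. We put
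$$
Q_n:=r_1\cdots r_n,\qquad \beta:=\lim_{n\to\infty} h_n/Q_n,
$$
$$
C_1+C_2+\cdots=\{0=s_0<s_1<\cdots\},\qquad w(i):=s_i-s_{i-1}.
$$
If $w$ is periodic then $T$ is an odometer, and odometers are classified by their eigenvalues. Otherwise we call $T$ *non-degenerate*.

A positive integer $q$ is a *cut* if $w(i+q)=w(i)$ for every $i$ not divisible by $q$. Each $Q_n$ is a cut. For cuts $p\mid q$ we let
$$
S_q:=\{s_0,s_q,s_{2q},\dots\},\qquad D(p,q):=\{s_0,s_p,\dots,s_{q-p}\},
$$
$$
N(q):=\min\{j\mid w(jq)\ne w(q)\}.
$$
A cut is *marked* if it is $Q_n$ for some $n$ with $N(Q_n)\le r_{n+1}$. For finite subsets $D,D'\subset\mathbb Z$ we let
$$
\delta(D,D'):=\min_{a\in\mathbb Z}\frac{\#(D\triangle(D'+a))}{\#D}.
$$

Objects related to a second transformation $T'$ are primed. Put $\kappa:=\beta/\beta'$. Given $L\in\mathbb N$, let $\mathcal Q_L$ be the set of cuts $q$ of $T$ such that $\kappa q$ is a cut of $T'$, $N(q)\le L$ and $N'(\kappa q)\le L$. If $\mathcal Q_L$ is infinite, define
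$$
p_0:=\min\mathcal Q_L,\qquad p_k:=\min\{q\in\mathcal Q_L\mid q\ge 40RL\,p_{k-1}\}.
$$
Then $p_{k-1}\mid p_k$ by Lemma 1.1 below. We let $D_k:=D(p_{k-1},p_k)$ and $D_k':=D'(\kappa p_{k-1},\kappa p_k)$. Our main result is the following (see §5.1).

**Theorem A.** *Let $T$ and $T'$ be non-degenerate, with parameters bounded by $R$. The following are equivalent.*

1. *$T$ and $T'$ are isomorphic.*
2. *For some $L$, the set $\mathcal Q_L$ is infinite and $\sum_k\delta(D_k,D_k')<\infty$.*
3. *For every sufficiently large $L$, the set $\mathcal Q_L$ is infinite, the gap words of $D_k$ and $D_k'$ are eventually two segments of one periodic sequence whose period is bounded in $k$, and*
$$
\sum_{k\,:\,D_k\ne D_k'}\frac1{\#D_k}<\infty.
$$

Foreman, Rudolph and Weiss [FoRuWe] asked for an explicit method of checking whether two rank-one transformations are isomorphic. The case where one of them is an odometer is settled in [FGHSW]. Danilenko and Vieprik [DaVi] gave a criterion valid for all rank-one actions. It requires the existence of two interlaced sequences of integers and two sequences of auxiliary finite sets satisfying approximate identities. In Theorem A, all the sets are computed from the parameters and the single integer $L$.

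In §3 we describe the joinings.

**Theorem B.** *Let $T$ and $T'$ have bounded parameters and let $T$ be non-degenerate.*

1. *Every proper factor of $T$ is finite, and $T$ is not an odometer.*
2. *Each ergodic joining of $T$ and $T'$ is either the graph of an isomorphism or the relatively independent extension of a joining of two finite factors.*
3. *$T$ and $T'$ are disjoint if and only if they are not isomorphic and no prime divides all elements of $C_n\cup C_n'$ for all large $n$.*

Thus every totally ergodic rank-one map with bounded parameters is 2-fold simple and prime. For non-rigid maps this follows from Ryzhikov's theorem on minimal self-joinings [Ry] (see also [GaHi2] and [Da, Theorem I]). A particular rigid map was treated by del Junco and Rudolph [dJRu1]. Boundedness cannot simply be dropped, as the examples in [ChKr] and [ChRo] show. The centralizer is computed in Corollary 3.1.

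The next three theorems are proved in §5.2.

**Theorem C.** *Let $T$ and $T'$ be as in Theorem A and let $T$ be non-rigid. Then $T$ and $T'$ are isomorphic if and only if $S_q=S'_{q'}$ for some cuts $q$ and $q'$.*

This equality is the arithmetic form of a replacement scheme, by which topological conjugacy of rank-one subshifts is characterized in [GaHi1] (cf. [Da, Theorem C]). So for non-rigid maps, measure theoretical isomorphism already forces the topological condition.

**Theorem D.**

1. *Let $T$ be as in Theorem A. Let $p_0$ be its least marked cut, $p_k$ the least marked cut with $p_k\ge40R^2p_{k-1}$, and $D_k:=D(p_{k-1},p_k)$. Then $T$ is isomorphic to $T^{-1}$ if and only if $\sum_k\delta(D_k,\max D_k-D_k)<\infty$.*
2. *Let $T$ and $T'$ be totally ergodic, with bounded parameters, and let $a,b\in\mathbb N$. Then $T^a$ and $(T')^b$ are disjoint unless $a=b$ and $T$ is isomorphic to $T'$.*

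The non-rigid case of (1) is [Da, Theorem K], and the case $T'=T$ of (2) is in [Ry].

**Theorem E.** *There is a continuous assignment of parameters bounded by $2$ to the points $\varepsilon\in\{0,1\}^{\mathbb Z_+}$ such that the corresponding maps $T_\varepsilon$ are rigid and totally ergodic, and $T_\varepsilon$ is isomorphic to $T_{\varepsilon'}$ if and only if $\sum_{k:\,\varepsilon_k\ne\varepsilon_k'}(k+1)^{-1}<\infty$.*

This summable equivalence relation is not classifiable by countable structures [Hj]. Hence neither is isomorphism of rank-one maps with bounded parameters. The same examples show that Theorem C fails for rigid maps.

Several ideas below are borrowed. Cuts are an arithmetic version of the relation "built from" in [GaHi1]. The principle that a bounded drift between two orbits gives a joining an extra invariance comes from [dJRaSw] and, in a rigid setting, from [dJRu1]. The use of relative products in §3 follows [Ve] and [dJRu2]. Comparing names along the columns of a tower, as in §4, goes back to King [Ki] and is used in [Hi]. The main new steps are the stopping argument of §2, which handles rigid and non-rigid maps together, and the proof in §4 that isomorphism forces commensurability.

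## 1. Regrouping of the $(C,F)$-parameters

We refer to [Da, §1] for the $(C,F)$-construction. The $n$-th tower of $(X,\mu,T)$ has base $[0]_n$ and height $h_n$, and $[0]_{n-1}=\bigsqcup_{c\in C_n}T^c[0]_n$. The towers increase to $X$ and their levels generate the $\sigma$-algebra.

### 1.1. Cuts

Let $\sigma_n(j)\le R$ be the number of spacers put over the $j$-th subtower at step $n$. The *order* of $i\in\mathbb N$ is the largest $n$ with $Q_n\mid i$, where $Q_0=1$. If $i$ has order $n$ and $j$ is the residue of $i/Q_n$ modulo $r_{n+1}$, then
$$
w(i)=h_0+\sum_{l\le n}\sigma_l(r_l)+\sigma_{n+1}(j).\tag{1-1}
$$
Hence $Q_n$ is a cut. For any cut $q$, the $j$-th gap of $S_q$ is $s_{q-1}+w(jq)$.

If $Q_n$ is not marked then $w(Q_n)=w(2Q_n)=\dots=w(Q_{n+1})$. Together with (1-1), this gives
$$
\text{if none of }Q_l,\dots,Q_{l'-1}\text{ is marked, then $w$ is $Q_l$-periodic on }[1,Q_{l'}].\tag{1-2}
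$$
On the other hand, if $w$ has period $q<Q_n$, then $w(jQ_n)=w(jQ_n+q)=w(q)$ for all $j$. Thus $T$ is non-degenerate exactly when it has infinitely many marked cuts. In the degenerate case the return time to some $[0]_n$ is constant, so $T$ is an odometer.

For the rest of §1, $T$ is non-degenerate. Then $N(q)<\infty$ for every cut $q$.

**Lemma 1.1.** *Let $q$ be a cut with $N(q)\le L$, where $L\in\mathbb N$.*

1. *$q$ divides every cut $q^+>Lq$.*
2. *No $2RL$ consecutive gaps of $S_q$ are all equal.*

*Proof.* (1) Suppose that $q\nmid q^+$. Then $w(jq)=w(jq+q^+)=w(q^+)$ whenever $0<jq<q^+$. This contradicts $N(q)\le L$.

(2) Choose $l$ with $Lq<Q_l\le RLq$. By (1), $u:=Q_l/q$ is an integer. For each $j\ge0$, the gaps of $S_q$ with numbers $ju+1$ and $ju+N(q)$ are different. ∎

### 1.2. Towers associated with cuts

Given a cut $q$, take $n$ with $q\mid Q_n$ and put
$$
B(q):=\bigsqcup_{c\in D(q,Q_n)}T^c[0]_n.
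$$
This set does not depend on $n$, and $\mu(B(q))=1/(\beta q)$. Along almost every orbit, each finite string of successive return times to $B(q)$ is a segment of the gap word of $S_q$.

Let $h(q)$ be the least gap of $S_q$. Denote by $X(q)$ the tower of height $h(q)$ over $B(q)$, and by $f_q(x)$ the number of the level containing $x\in X(q)$. A *$q$-block* of $x$ is a time interval $[t,t+h(q))$ with $T^tx\in B(q)$.

**Lemma 1.2.** *There is $K=K(R)\ge1$ such that the following holds for every cut $q$.*

1. *The $j$-th gap of $S_q$ is at most $h(q)+K(1+m_j)$, where $m_j$ is the number of marked cuts $Q_l$ with $Q_{l+1}>q$ and $Q_{l+1}\mid jq$.*
2. *$0\le\beta q-h(q)\le K$. Hence $\mu(X\setminus X(q))\le K/h(q)$.*

*Proof.* Put $W_n:=w(Q_n)$. By (1-1), we have $|w(i)-W_n|\le R$ if $i$ has order $n$, and $W_{n'}\ge W_n-R$ if $n'\ge n$. Moreover, $|W_{n+1}-W_n|\le2R$, and $W_{n+1}=W_n$ unless $Q_n$ is marked.

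Let $Q_a\le q<Q_{a+1}$ and let $jq$ have order $n$. If $n\ge a$ then
$$
-2R\le w(jq)-W_a\le R+2Rm_j.
$$
Suppose that $n<a$. A marked cut $Q_l$ with $n<l<a$ does not divide $q$, so $Q_l\ge q/R$ by Lemma 1.1(1). There are at most $1+\log_2R$ such cuts. Hence $|w(jq)-W_a|$ is bounded in terms of $R$. This proves (1).

The average of the first $Q_n/q$ gaps of $S_q$ tends to $\beta q$. The corresponding average of $m_j$ is at most $\sum_{l\ge a}q/Q_{l+1}\le2$. Enlarging $K$, we obtain (2). ∎

### 1.3. Normal parameters

Let $p_0\mid p_1\mid\cdots$ be an increasing sequence of cuts. Put $D_k:=D(p_{k-1},p_k)$ and $H_k:=h(p_k)$. Then
$$
B(p_{k-1})=\bigsqcup_{c\in D_k}T^cB(p_k),\qquad \max D_k+H_{k-1}\le H_k.
$$
Every $Q_n$ divides some $p_k$, so the towers $X(p_k)$ generate. Thus $T$ is also the rank-one transformation with the sets $D_k$ and the heights $H_k$ as parameters. We call $(D_k,H_k)$ a *regrouping*.

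For any rank-one parameters $(D_k,H_k)$, we write $f_k(x)$ for the level of $x$ in the $k$-th tower. It is defined for all large $k$, and the tail of $(f_k(x))_k$ determines $x$. On the $k_0$-th tower, the *digits* $c_k:=f_k-f_{k-1}$, $k>k_0$, are independent and equidistributed on $D_k$.

**Definition 1.3.** Rank-one parameters $(D_k,H_k)$ are *normal* with constant $M\in\mathbb N$ if for every $k$:

- (a) the gaps of $D_k$ and the number $H_k-\max D_k$ lie in $[H_{k-1},H_{k-1}+M]$;
- (b) the gap word of $D_k$ has a period not exceeding $M$;
- (c) for some positive integer $\nu\le\min(M,\#D_k/20)$, no $\nu$ consecutive gaps of $D_k$ are all equal.

Two sequences of parameters are *commensurate* if $H_k-H_k'$ is bounded.

Note that (c) implies $\#D_k\ge40$. The sequence $(\#D_k)$ may be unbounded.

**Lemma 1.4.** *Let $L$ and $A$ be constants. Let $(p_k)$ be cuts such that $N(p_k)\le L$, $p_k\ge40RL\,p_{k-1}$, and there is no marked cut in $[Ap_{k-1},p_k)$. Then $(p_k)$ defines a normal regrouping.*

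*Proof.* Lemma 1.1 gives $p_{k-1}\mid p_k$ and (c) with $\nu=2RL$.

Apply Lemma 1.2(1) with $q=p_{k-1}$ and $j\le p_k/p_{k-1}$. The marked cuts counted by $m_j$ lie between $p_{k-1}/R$ and $Ap_{k-1}$, so $m_j$ is bounded. The number $H_k-\max D_k$ lies between $H_{k-1}$ and the gap with number $p_k/p_{k-1}$. This gives (a).

Let $l$ be least with $Q_l>(A+L)p_{k-1}$. Then $Q_l/p_{k-1}$ is a bounded integer. By (1-2), it is a period of the gap word of $D_k$. ∎

In particular, the cuts in Theorem D(1) define a normal regrouping of $T$.

### 1.4. A sufficient condition for isomorphism

The next lemma combines the calibration and reduction of [DaVi, §1].

**Lemma 1.5.** *Let $T$ and $T'$ be probability preserving rank-one maps with parameters $(D_k,H_k)$ and $(D_k',H_k')$. Suppose that there are integers $a_k$ with*
$$
\sum_k\frac{\#(D_k\triangle(D_k'+a_k))}{\#D_k}<\infty.\tag{1-3}
$$
*Then there is an isomorphism $\phi$ from $T$ to $T'$ such that, for some constant $a$ and a.e. $x$, we have $f_k(x)-f_k'(\phi x)=a+a_1+\dots+a_k$ eventually.*

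*Proof.* Choose $k_0$ so that $E_k:=D_k\cap(D_k'+a_k)$ is non-empty for all $k>k_0$. By (1-3), the subsets $\prod_{k>k_0}E_k$ and $\prod_{k>k_0}(E_k-a_k)$ of the bases of the $k_0$-th towers have positive measure. The map $(c_k)\mapsto(c_k-a_k)$ is a bijection between them which multiplies the measure by a constant.

Up to a null set, two points $x,y$ of the base satisfy $y=T^tx$ if and only if their digits agree eventually and $t=\sum_k(c_k(y)-c_k(x))$. Hence our bijection conjugates the induced transformations and preserves the return times. It therefore extends along orbits to a conjugacy $\phi$, which preserves measure because both measures are probabilities. The last claim holds on $\prod E_k$ and extends along orbits. ∎

## 2. Joinings of commensurate maps with normal parameters

All intervals of time are intervals in $\mathbb Z$. In §2.1 and §2.2 we fix $M\in\mathbb N$.

### 2.1. Two rows of blocks

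Let $h\ge100M$ and $|h-h'|\le M$. Consider a finite *upper row* of blocks $[z_i,z_i+h)$ and a finite *lower row* of blocks $[z_j',z_j'+h')$, where
$$
h\le z_{i+1}-z_i\le h+M,\qquad h'\le z_{j+1}'-z_j'\le h'+M.
$$
The *offset* of a pair $(i,j)$ is $e=z_j'-z_i$. Its *overlap* is the intersection of the two blocks, which has length at least $h-M-|e|$. The pair is *close* if $|e|\le h/2+M$.

Call an upper block *inner* if $z_i$ lies between the first and the last $z_j'$. Every inner block belongs to a close pair $(i,j)$. If all existing pairs $(i+s,j+s)$ have the same offset as this pair, then they involve every inner block.

A set $G\subset\mathbb Z$ is *sparse* if any two distinct elements of it differ by more than $2M$. Given such a set, an overlap is *bad* if its offset is not in $G$.

**Lemma 2.1.**

1. *Let $(i,j)$ be close, let $s=\pm1$, and let $(i+s,j+s)$ have a different offset. Then one of these two pairs has a bad overlap of length at least $h/3$.*
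2. *Let the pairs $(i+s,j+s)$, $s=0,1,2$, be close with the same offset $e$, where $|e|>2M$. Suppose that $z_{i+1}-z_i\ne z_{i+2}-z_{i+1}$. Then there is a bad overlap of length at least $|e|-2M$. It belongs to $(i+1,j)$ or $(i+2,j+1)$ if $e>0$, and to $(i,j+1)$ or $(i+1,j+2)$ if $e<0$.*

*Proof.* (1) The two offsets differ by at most $2M$, so they are not both in $G$. Both overlaps have length at least $h/2-4M$.

(2) Put $\gamma_s:=z_{i+s+1}-z_{i+s}$. The two listed pairs have offsets $e-\gamma_0$, $e-\gamma_1$ if $e>0$, and $e+\gamma_0$, $e+\gamma_1$ if $e<0$. These offsets are distinct and differ by at most $M$. Both overlaps have length at least $|e|-2M$. ∎

### 2.2. Diagonals

Fix a tower for $T$ and a tower for $T'$. A *cell* is the product of a level $a$ of the first and a level $a'$ of the second. The cells with $a-a'=d$ form the *diagonal* $d$.

A union $U$ of cells is *thin* if it avoids the $2M$ lowest and the $2M$ highest levels of the first tower and
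$$
U\cap(T^j\times\mathrm{Id})U=\emptyset\quad\text{for }0<|j|\le2M.
$$
A thin set remains thin with respect to any later pair of towers.

**Lemma 2.2.** *If $U$ is thin, then the set of $d$ such that more than half of the cells of the diagonal $d$ lie in $U$ is sparse.*

*Proof.* Let $0<|j|\le2M$. The map $T^j\times\mathrm{Id}$ sends the cells of the diagonal $d$ that lie in $U$ injectively to cells of the diagonal $d+j$ outside $U$. If $d$ and $d+j$ were both in the set, each of these two diagonals would have fewer cells than the other. ∎

### 2.3. A dichotomy for ergodic joinings

**Proposition 2.3.** *Let $T$ and $T'$ have normal parameters $(D_k,H_k)$ and $(D_k',H_k')$ with constant $M$, and let $|H_k-H_k'|\le M$. Let $\lambda$ be an ergodic joining which is not invariant under $T^j\times\mathrm{Id}$ for any $0<j\le2M$. Then there are integers $t_k$ such that, for $\lambda$-a.e. $(x,x')$,*
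$$
f_k(x)-f_k'(x')=t_k\quad\text{eventually}.\tag{2-1}
$$
*Moreover, $\lambda$ is the graph of an isomorphism, and (1-3) holds with $a_k=t_k-t_{k-1}$.*

*Proof.* Put $d_k(x,x'):=f_k(x)-f_k'(x')$. We consider only large $k$.

*Step 1: transition probabilities.* Let $\mathcal E\subset\{d_k=d\}$ be an event determined by $d_k,d_{k+1},\dots$. Moving along the diagonal $d$ by $T\times T'$ preserves $\lambda$ and all these functions. Hence $\mathcal E$ is equidistributed among the cells of this diagonal.

Identify the cells with the points of $V:=[0,H_k)\cap[d,d+H_k')$. Form two rows with $h=H_{k-1}$, $h'=H_{k-1}'$, $\{z_i\}=D_k$ and $\{z_j'\}=D_k'+d$. Then $d_{k-1}$ is defined exactly on the overlaps, where it equals the offset. So the conditional probability of $\{d_{k-1}=e\}$ given $\mathcal E$ is
$$
P_k(d,e):=\frac{\text{total length of the overlaps with offset }e}{\#V}.
$$

*Step 2: the one-step estimate.* Call a value $d$ of $d_k$ *central* if $|d|\le3H_k/4$. We claim that for each central $d$ there is a central value $\pi_k(d)$ of $d_{k-1}$ such that, for every sparse $G$,
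$$
1-P_k(d,\pi_k(d))\le K_1\Big(\sum_{e\notin G}P_k(d,e)+\frac1{H_{k-1}}\Big),\tag{2-2}
$$
where $K_1$ depends only on $M$.

Let $r:=\#D_k\ge40$ and let $n_0$ be the number of inner blocks. By (a) and centrality,
$$
rh/4-M\le\#V\le(n_0+3)(h+M).
$$
Hence $n_0\ge r/6$ and $\#V\le2hn_0$. Denote by $b$ the total length of the bad overlaps. There are two cases, and the distinction between them does not depend on $G$.

Suppose first that some inner block belongs to a close pair $(i,j)$ such that all existing pairs $(i+s,j+s)$ have the same offset $e$. Put $\pi_k(d):=e$. Let $n\ge n_0$ be the number of these pairs. On each side they extend to the end of one of the rows. Therefore
$$
\#V\le n(h+M)+2|e|+M.
$$
Their overlaps have total length at least $n(h-M-|e|)\ge nh/3$. So the rest of $V$ has at most $3n(|e|+M)$ points.

By (c), the $n-1$ gaps between these pairs contain at least $n/\nu-1\ge n/(2M)$ disjoint groups, each with two adjacent unequal gaps. Lemma 2.1(2) gives $b\ge n(|e|-2M)/(2M)$. Consequently,
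$$
1-P_k(d,e)\le\frac{6Mb+9nM}{\#V}\le\frac{6Mb}{\#V}+\frac{27M}{h}.
$$

In the remaining case put $\pi_k(d):=0$. For each inner block $i$ and close pair $(i,j)$, the two gap words disagree somewhere when $i$ is aligned with $j$. By (b) they have a common period at most $M^2$, so they disagree within $M^2$ places of $i$. Apply Lemma 2.1(1) at the nearest disagreement. We find a bad overlap of length at least $h/3$ in an upper block at distance at most $M^2+1$ from $i$. Hence
$$
b\ge\frac{n_0h}{3(2M^2+3)}\ge\frac{\#V}{6(2M^2+3)}.
$$
This proves (2-2).

*Step 3: stopping.* The joinings $(T^j\times\mathrm{Id})\lambda$, $0<|j|\le2M$, are ergodic and different from $\lambda$. Hence they are singular to $\lambda$. Fix $\eta>0$. For each large $k_0$, there is a union of cells of the $k_0$-th towers, avoiding the extreme levels, which is almost full for $\lambda$ and almost null for these joinings. Removing from it its images under the maps $T^j\times\mathrm{Id}$, we obtain a thin set $U$ with $\lambda(U)>1-\eta$. For $k\ge k_0$, let $G_k$ be the sparse set given by Lemma 2.2 for $U$ and the $k$-th towers.

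Fix $k_1>k_0$. Let $Y_{k_1}$ be the set where $d_{k_1}$ is defined and central. It contains all $(x,x')$ with $x'$ in the $k_1$-th tower and $H_{k_1}/4+M\le f_{k_1}(x)\le3H_{k_1}/4$. Hence $\lambda(Y_{k_1})\ge1/3$. For $k=k_1,k_1-1,\dots,k_0+1$, define
$$
Y_{k-1}:=Y_k\cap\{d_{k-1}=\pi_k(d_k)\in G_{k-1}\},
$$
$$
Z_k:=Y_k\cap\{d_{k-1}\text{ is defined and is not in }G_{k-1}\}.
$$
The sets $Z_k\subset Y_k\setminus Y_{k-1}$ are pairwise disjoint. By Step 1 and (2-2),
$$
\lambda(Y_k\setminus Y_{k-1})\le(K_1+1)\lambda(Z_k)+K_1/H_{k-1}.
$$
By Step 1 and the definition of $G_{k-1}$, we have $\lambda(Z_k)\le2\lambda(Z_k\setminus U)$. Summing over $k$,
$$
\lambda(Y_{k_0})\ge\frac13-2(K_1+1)\eta-K_1\sum_{k\ge k_0}\frac1{H_k}\ge\frac14,
$$
provided that $\eta$ is small and $k_0$ is large. This bound does not depend on $k_1$.

*Step 4: ergodicity.* Call a sequence $(t_k)_{k\ge k_0}$ *coherent* if its terms are central and $t_{k-1}=\pi_k(t_k)$ for all $k>k_0$. Letting $k_1\to\infty$ in Step 3, we see that $(d_k)_{k\ge k_0}$ is coherent on a set of measure at least $1/4$.

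The tail of $(d_k)$ is invariant under $T\times T'$. By ergodicity, $(d_k)$ almost surely agrees eventually with a coherent sequence. Two coherent sequences that agree eventually are equal. So this sequence is a measurable invariant function of $(x,x')$, and hence is constant. This is (2-1).

By (2-1), each of $x,x'$ determines the other. Thus $\lambda$ is the graph of an isomorphism. Also, $c_k(x)=c_k'(x')+a_k$ eventually. The Borel–Cantelli lemma for the independent digits of $x$, and then of $x'$, gives
$$
\sum_k\frac{\#(D_k\setminus(D_k'+a_k))}{\#D_k}<\infty,\qquad
\sum_k\frac{\#((D_k'+a_k)\setminus D_k)}{\#D_k'}<\infty.
$$
In particular $\#D_k'/\#D_k\to1$, and (1-3) follows. ∎

**Corollary 2.4.** *For maps $T$ and $T'$ with commensurate normal parameters, the following are equivalent.*

1. *$T$ and $T'$ are isomorphic.*
2. *$\sum_k\delta(D_k,D_k')<\infty$.*
3. *Eventually the gap words of $D_k$ and $D_k'$ are segments of equal length of one periodic sequence of bounded period, and $\sum_{k:\,D_k\ne D_k'}1/\#D_k<\infty$.*

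*Proof.* The equivalence of (1) and (2) follows from Lemma 1.5 and Proposition 2.3. Under (3), we have $\delta(D_k,D_k')=O(1/\#D_k)$, so (2) holds.

Assume (2), and let $M$ be as in Proposition 2.3. If $D_k\ne D_k'$ then $\delta(D_k,D_k')\ge1/\#D_k$, because both sets have minimum $0$. So the series in (3) converges.

For each large $k$ with $D_k\ne D'_k$, the set $D_k$ is large and $\delta(D_k,D'_k)$ is small. Hence some $M^2+2$ consecutive elements of $D_k$ lie in a translate of $D_k'$. By (a), they are consecutive there as well. By (b), the periodic extensions of the two gap words are then shifts of one another. If the lengths of the words were different, we would have
$$
|\max D_k-\max D_k'|\ge H_{k-1}-M^2.
$$
However, this difference is at most $3M$ by (a) and commensurability. ∎

## 3. Centralizer, factors and disjointness

### 3.1. The centralizer

Let $T$ be non-degenerate, with bounded parameters. Fix a normal regrouping with constant $M$ and put $J:=(2M)!$. By Proposition 2.3, each ergodic self-joining of $T$ is either invariant under $T^J\times\mathrm{Id}$ or equal to the graph joining $\mu_\phi$ of some $\phi$ in the centralizer $C(T)$.

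For $\phi\in C(T)$, let $t_k(\phi)$ be the most probable value of $f_k\circ\phi-f_k$, taking the least one in case of a tie. This is a Borel function of $\phi$. By (2-1), almost everywhere $f_k\circ\phi-f_k=t_k(\phi)$ eventually. Therefore
$$
t_k(\phi\psi)=t_k(\phi)+t_k(\psi)\ \text{ eventually},\tag{3-1}
$$
and $t_k(\phi)=0$ eventually only if $\phi=\mathrm{Id}$. Proposition 2.3 and Lemma 1.5 now give the following.

**Corollary 3.1.** *The map $\phi\mapsto(t_k(\phi))_k$ identifies $C(T)$ with the group of integer sequences satisfying*
$$
\sum_k\frac{\#\big(D_k\triangle(D_k+t_k-t_{k-1})\big)}{\#D_k}<\infty,
$$
*taken modulo the eventually zero sequences. The power $T^n$ corresponds to the constant sequence $n$.*

**Lemma 3.2.** *If a closed subgroup $\Gamma\subset C(T)$ carries a left invariant Borel probability $\omega$, then $\Gamma$ is trivial.*

*Proof.* Let $\chi_k(\xi):=\int e^{i\xi t_k(\phi)}\,d\omega(\phi)$. If $\phi$ and $\psi$ are independent with law $\omega$, then $\phi\psi$ has law $\omega$. Hence (3-1) implies that $\chi_k^2-\chi_k\to0$ uniformly on $[0,2\pi]$. Since $\chi_k$ is continuous and $\chi_k(0)=1$, it follows that $\chi_k\to1$ uniformly. Thus $\omega\{t_k=0\}\to1$.

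Fix $\phi\in\Gamma$. For each large $k$, there is $\psi$ such that $t_k(\psi)=t_k(\phi\psi)=0$ and $t_k(\phi\psi)=t_k(\phi)+t_k(\psi)$. So $t_k(\phi)=0$ eventually, and $\phi=\mathrm{Id}$. ∎

### 3.2. Joinings of two transformations

Call an aperiodic ergodic transformation $T$ *tame* if it has the two properties just established:

- for some $J>0$, each ergodic self-joining is the graph of an element of $C(T)$ or is invariant under $T^J\times\mathrm{Id}$;
- the conclusion of Lemma 3.2 holds.

**Proposition 3.3.** *Let $T$ be tame.*

1. *$T^J$ acts trivially on every proper factor of $T$.*
2. *If $T'$ is also tame, then each ergodic joining of $T$ and $T'$ is the graph of an isomorphism or is invariant under $T^j\times\mathrm{Id}$ for some $j>0$.*

*Proof.* Let $T'$ be any ergodic transformation. Let $\lambda=\int\lambda_{x'}\times\delta_{x'}\,d\mu'(x')$ be an ergodic joining that is not invariant under $T^J\times\mathrm{Id}$. Consider the self-joining $\Lambda:=\int\lambda_{x'}\times\lambda_{x'}\,d\mu'(x')$. Its ergodic decomposition has the form
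$$
\Lambda=\int_{C(T)}\mu_\phi\,d\omega(\phi)+\Lambda_1,
$$
where $\Lambda_1$ is invariant under $T^J\times\mathrm{Id}$.

We have $\omega\ne0$. Otherwise, for each bounded real function $g$ and $g_1:=g\circ T^J-g$,
$$
\int\Big(\int g_1\,d\lambda_{x'}\Big)^2d\mu'=\int g_1\otimes g_1\,d\Lambda=0,
$$
which would make $\lambda$ invariant under $T^J\times\mathrm{Id}$.

Let $\Gamma:=\{\phi\in C(T)\mid(\phi\times\mathrm{Id})\lambda=\lambda\}$, a closed subgroup. Almost every ergodic component of $\int\lambda_{x'}\times\lambda_{x'}\times\delta_{x'}\,d\mu'$ has both projections to $X\times X'$ equal to $\lambda$. If its projection to $X\times X$ is $\mu_\phi$, then $\phi\in\Gamma$. So $\omega$ is carried by $\Gamma$.

For $\phi\in\Gamma$, we have $\phi\lambda_{x'}=\lambda_{x'}$ almost everywhere, and hence $(\mathrm{Id}\times\phi)\Lambda=\Lambda$. By uniqueness of the ergodic decomposition, $\omega$ is left invariant under $\Gamma$. Thus $\Gamma$ is trivial, and $\Lambda$ charges the diagonal. The function $(x,x')\mapsto\lambda_{x'}(\{x\})$ is invariant, so it is a positive constant $\lambda$-almost everywhere. We have shown that *the measures $\lambda_{x'}$ are finitely supported*.

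Suppose in addition that the conditional measures of $\lambda$ over $X$ are finitely supported. Then so are the conditional measures of $\Lambda$, and hence of $\Lambda_1$, over the second coordinate. Those of $\Lambda_1$ are $T^J$-invariant. Since $T$ is aperiodic, $\Lambda_1=0$. So $\Lambda$ is the diagonal measure and *the $\lambda_{x'}$ are point masses*.

Applying this to the graph of a factor map gives (1). For (2), note that invariance of a joining under $T^j\times\mathrm{Id}$ is equivalent to invariance under $\mathrm{Id}\times(T')^j$. If there is no such invariance, the two italicized statements apply in both directions, and $\lambda$ is the graph of an isomorphism. ∎

*Proof of Theorem B.* If $T$ had discrete spectrum, $C(T)$ would be a non-trivial compact group, contrary to Lemma 3.2. So (1) follows from Proposition 3.3(1). Moreover, the Kronecker factor is proper, so $T^J$ fixes every eigenfunction of $T$.

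Let $\lambda$ be an ergodic joining which is not the graph of an isomorphism. Then $\lambda$ is invariant under some $T^j\times\mathrm{Id}$, $j>0$. If $T'$ is non-degenerate, this is Proposition 3.3(2). If $T'$ is an odometer, it holds with $j=J$, because conditional expectation onto $X$ sends each eigenfunction of $T'$ to an eigenfunction of $T$ or to zero.

Let $\mathcal I$ and $\mathcal I'$ be the finite algebras of sets invariant under $T^j$ and $(T')^j$. By the mean ergodic theorem,
$$
\int g\otimes g'\,d\lambda=\int E(g\mid\mathcal I)\otimes E(g'\mid\mathcal I')\,d\lambda.
$$
This proves (2).

Two finite cyclic permutations are disjoint exactly when their orders are coprime. By [Da, Theorem H], for bounded cuts and a prime $d$, the power $T^d$ is non-ergodic if and only if $d$ divides all elements of $C_n$ for all large $n$. This gives (3). ∎

## 4. Isomorphic transformations are commensurate

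In this section $T$ and $T'$ are isomorphic and non-degenerate, with parameters bounded by $R$. We identify them by an isomorphism. Thus we have one system $(X,\mu,T)$ with two constructions, and all statements below also hold with the constructions interchanged. Put $L_0:=10R^2$.

### 4.1. Alignment of blocks

Given $M$ and $l$, let
$$
U:=\{(x,y)\mid f_{Q_l}(x)=f_{Q_l}(y)\in[2M,h(Q_l)-2M)\}.
$$
This set is thin. For fixed $M$, we have $\mu\{x\mid(x,x)\notin U\}\to0$ as $l\to\infty$.

For a cut $q$ with $h=h(q)$, define $\theta:X\to\mathbb Z/h\mathbb Z$ by $\theta=f_q$ on $X(q)$ and $\theta=0$ elsewhere. Then
$$
\theta(T^tx)=\theta(x)+t-\#\{0\le s<t\mid T^sx\notin X(q)\}.\tag{4-1}
$$
We write $\|\cdot\|$ for the distance to $0$ in $\mathbb Z/h\mathbb Z$.

**Lemma 4.1.** *Fix $M$, $l$ and $0<\epsilon\le1/100$. Let $q$ be a sufficiently large marked cut, $h=h(q)$ and $\ell\ge L_0h$. Suppose that during the time interval $[0,\ell)$, each of the orbits of $x$ and $y$ is outside $X(q)$ at most $M$ times, and $(T^tx,T^ty)\notin U$ at most $\epsilon h$ times. Then there is $e$ with $|e|\le3\epsilon h$ such that*
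$$
T^tx\in B(q)\ \text{ and }\ 2h\le t\le\ell-3h\quad\Longrightarrow\quad T^{t+e}y\in B(q).
$$
*Moreover, $\|\theta(x)-\theta(y)\|\le4\epsilon h$.*

*Proof.* The $q$-blocks of $x$ and of $y$ contained in $[0,\ell)$ form two rows as in §2.1. Let $G$ be the sparse set given by Lemma 2.2 for $U$ and two copies of $X(q)$. During an overlap, the pair $(T^tx,T^ty)$ runs through a whole diagonal. So a bad overlap has length at most $2\epsilon h<h/3$.

Start from a close pair. By Lemma 2.1(1), all its translates $(i+s,j+s)$ have the same offset $e$. They involve every upper block starting in $[2h,\ell-3h]$, and there are more than $2R^2$ such blocks. By Lemma 1.1(2), two adjacent gaps between them are different. Lemma 2.1(2) now gives $|e|\le2\epsilon h+2M\le3\epsilon h$. The last claim follows from (4-1). ∎

The next lemma improves this approximate alignment to a relation between the heights with bounded error.

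**Lemma 4.2.** *Fix $L$. Let $q$ be a sufficiently large marked cut of the first construction. Let $q'$ be a cut of the second one with $L_0\le h'(q')/h(q)\le L$. Then $h'(q')$ is within $8KL$ of a multiple of $h(q)$.*

*Proof.* Write $h=h(q)$, $h'=h'(q')$ and $B'=B'(q')$. Equip $B'$ with the normalized measure, and let $T_*$ be the induced map on it. By Lemma 1.2(2), the mean number of times spent outside $X(q)$ during a return interval to $B'$ is at most $(K/h)(h'+K)\le2KL$.

Fix an integer $M\ge200KL$ and a small $\eta>0$. Choose $l$ with $\mu\{x\mid(x,x)\notin U\}<\eta$. The towers of the second construction generate. Hence, for large $q'$, the function $f_{Q_l}$ agrees outside a set of measure less than $\eta$ with a function that is constant on the levels of $X'(q')$. So there is a set $E$ with $\mu(E)<2\eta$ such that
$$
(x,y)\in U\ \text{ whenever $x,y\notin E$ lie in the same level of }X'(q').\tag{4-2}
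$$

Call $x\in B'$ *typical* if, during its return interval, it is outside $X(q)$ at most $M$ times and inside $E$ at most $h/200$ times. If $\eta$ is small enough in terms of $L$, Markov's inequality shows that the typical points have probability at least $0.98$. Lemma 4.1 with $\ell=h'$ gives $\|\theta(x)-\theta(y)\|\le h/25$ for any two typical points.

Let $h'\equiv\rho\pmod h$ with $|\rho|\le h/2$, and suppose that $\rho\ne0$. By (4-1),
$$
\theta(T_*x)-\theta(x)=\rho+\xi(x)
$$
for an integer valued function $\xi$ with $\mathbb E|\xi|\le K+2KL\le3KL$. Choose $n\in\mathbb N$ with $h/4\le n|\rho|\le h/2$. With probability at least $0.96$, both $x$ and $T_*^nx$ are typical. In that case
$$
\Big|\sum_{i<n}\xi(T_*^ix)\Big|\ge\frac h4-\frac h{25}.
$$
Hence $3KLn\ge h/5$, and $|\rho|\le h/(2n)\le8KL$. ∎

### 4.2. Common cuts

We construct cuts of nearly equal heights in two situations. In the first one, marked cuts are close to each other.

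**Lemma 4.3.** *Fix $L$. Let $q_1<q_2$ be sufficiently large marked cuts of the first construction, and let $q'$ be a marked cut of the second one. Suppose that $h'(q')/h(q_1)$ and $h(q_2)/h'(q')$ lie in $[L_0,L]$. Then the first construction has a cut $q\mid q_2$ with $h(q)=h'(q')+O(1)$. The implied constant depends only on $L$ and $R$.*

*Proof.* Write $h=h(q_1)$ and $h'=h'(q')$. By Lemma 4.2, there are bounded integers $u,v$ with
$$
h'=uh+O(1),\qquad h(q_2)=vh'+O(1).
$$
Lemma 1.2(2) then forces $q_2=uvq_1$. Put $q:=uq_1$. By the same lemma, it suffices to prove that $q$ is a cut.

Let $n:=L_0v$. Choose $M\ge8KL$ large, and then $l$ and $E$ as in (4-2) with $\eta$ small. By Markov's inequality, some orbit has successive visits $y_{-1}<y_0<\dots<y_{n+2}$ to $B'(q')$ with the following property. During $[y_{-1},y_{n+2})$, the orbit is outside $X(q_1)\cap X'(q')$ at most $M$ times and inside $E$ at most $h/100$ times. Let $x$ be its point at time $0$. Enumerate its visits to $B(q_1)$ as $z_j$, with $z_0$ nearest to $y_0$.

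Let $j=bu+i$, where $0\le b<n$ and $0\le i<u$. Then
$$
z_j=y_b+ih+(z_0-y_0)+O(1).
$$
So the $q_1$-block starting at $z_j$ meets the $q'$-block starting at $y_b$ in at least $h/3$ points. Put $\rho:=y_{b+1}-y_b$ and $\rho_1:=z_{j+u}-z_j$. Choose $t$ in this intersection with $T^tx\notin E$ and $T^{t+\rho}x\notin E$.

By (4-2), $(T^tx,T^{t+\rho}x)\in U$. Also $(T^tx,T^{t+\rho_1}x)\in U$, because these two points lie in the same level of $X(q_1)$. Since $|\rho-\rho_1|\le2M$, the definition of $U$ forces $\rho_1=\rho$. Thus $z_{j+u}-z_j$ depends only on $b$. For the gaps $\gamma_j:=z_j-z_{j-1}$, this means that
$$
\gamma_{j+u}=\gamma_j\quad\text{whenever }0<j<nu\text{ and }u\nmid j.\tag{4-3}
$$

The visits to $B(q_2)$ are the $z_j$ with $j$ in one residue class modulo $uv$. Up to an additive constant, the corresponding $\gamma_j$ are consecutive gaps of $S_{q_2}$. More than $2R^2$ of them have $0<j<nu$, so they are not all equal by Lemma 1.1(2). By (4-3), this residue class consists of multiples of $u$.

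Now read (4-3) between two successive visits to $B(q_2)$. It shows that, for $0<j<uv$ with $u\nmid j$, the value $w(jq_1)$ depends only on $j$ modulo $u$. Since $q_1$ and $q_2$ are cuts, so is $q$. ∎

In the second situation, marked cuts are far apart. A *run* is a pair $q_1<q_2$ of consecutive marked cuts of one construction.

**Lemma 4.4.** *There is $L_1$ with the following property. Let $(q_1,q_2)$ be a run of either construction with $q_1\ge L_1$ and $q_2/q_1\ge L_1$. Then the other construction has a run $(q_1',q_2')$, and there are cuts $q\mid q_2$ and $q'\mid q_2'$ of the respective constructions, such that*
$$
\max\big(q_1'/q_1,\ q_2/q,\ q_2'/q',\ |h(q)-h'(q')|\big)\le L_1.
$$

*Proof.* Otherwise there is a sequence of runs, say of the first construction, whose $j$-th term is a counterexample for $L_1=j$. We show that the conclusion holds with a fixed constant along a subsequence. We omit the index $j$ and pass to subsequences freely.

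*The period of a run.* Let $q_1=Q_n$. By (1-2), $w$ agrees on $[1,q_2]$ with a $Q_{n+1}$-periodic sequence. Let $p$ be the least multiple of $q_1$ that is a period of this sequence, and put $P:=s_p$. Then $p\mid Q_{n+1}$. Every $q$ with $p\mid q\mid q_2$ is a cut, and Lemma 1.2(1) gives
$$
h(q)=(q/p)P+O(1).\tag{4-4}
$$
The set $D(q_1,q_2)$ is a segment of a periodic subset of $\mathbb Z$ with least period $P$. If $t$ is a multiple of $P$ and $t=o(q_2)$, then $T^t$ preserves $f_{q_1}$ outside a set of measure $o(1)$. Hence $T^t\to\mathrm{Id}$.

We use the following observation twice. Suppose that $T^t\to\mathrm{Id}$ and that $\bar q\to\infty$ are marked cuts of either construction, of height $\bar h$. Fix $\epsilon$, take $M\ge100KL_0$, and take $l$ large. By Markov's inequality, Lemma 4.1 eventually applies to $\bar q$, $\ell=L_0\bar h$ and the pair $(x,T^tx)$, for all $x$ in a set of measure greater than $1/2$.

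*The companion run.* The second construction has no marked cuts $\bar q$ with $q_1=o(\bar q)$ and $\bar q=o(q_2)$. Indeed, we could otherwise choose multiples $t$ of $P$ with $t/h'(\bar q)\to1/2$. The observation and (4-1) would give $\|t\|\le h'(\bar q)/25+M$, which is false.

Let $(q_1',q_2')$ be the run with $q_1'\le\sqrt{q_1q_2}<q_2'$. What we have just proved gives $q_1'=O(q_1)$ and $q_2=O(q_2')$. Interchanging the constructions, we obtain $q_1'\asymp q_1$ and $q_2'\asymp q_2$. Define $p'$ and $P'$ for this run.

*The two periods are equal.* We have $T^{P'}\to\mathrm{Id}$. Apply the observation with $\bar q=q_1$ and $t=P'$. Choose $x$ so that $[0,\ell+P')$ lies in a single $q_2$-block. The visits to $B(q_1)$ during this time are a segment of a set with least period $P$. By Lemma 4.1, translation by $P'+e$ maps more than a full period of this set into the set. Hence $P'+e\in P\mathbb Z$.

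Since $\epsilon$ is arbitrary, the distance from $P'/P$ to $\mathbb Z$ tends to $0$. The same is true of $P/P'$. As $P\asymp P'$, it follows that $P'/P\to1$.

Choose a cut $\bar q=Q_m'$ with $p'\mid\bar q\mid q_2'$ and $L_0\le h'(\bar q)/h(q_1)=O(1)$. By Lemma 4.2, (4-4) and Lemma 1.2(2), there are bounded positive integers $u,v,v'$ with
$$
h'(\bar q)=v\,h(q_1)+O(1)=v'P'+O(1),\qquad P=u\,h(q_1)+O(1).
$$
Hence $uv'P'=vP+O(1)$. Since $P'/P\to1$, we get $uv'=v$, and so $P'-P=O(1)$. But $T^{P'-P}\to\mathrm{Id}$. Therefore $P'=P$ eventually.

*The common cut.* Put $a:=q_2/p$ and $a':=q_2'/p'$. Choose a cut $\bar q=Q'_m=b'q_2'$ with $L_0\le h'(\bar q)/h(q_2)=O(1)$, where $b'$ is a bounded integer. By Lemma 4.2, (4-4) and Lemma 1.2(2),
$$
b'a'P=baP+O(1)
$$
for a bounded integer $b$. Since $P\to\infty$, we have $b'a'=ba$.

Let $g:=\gcd(a,a')$. Then $a/g\le b'$ and $a'/g\le b$. The cuts $q:=gp$ and $q':=gp'$ both have height $gP+O(1)$, as required. ∎

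### 4.3. Commensurate regroupings

**Proposition 4.5.** *The two constructions have sequences of cuts $(p_k)$ and $(p_k')$ which satisfy the conditions of Lemma 1.4 and for which $h(p_k)-h'(p_k')$ is bounded.*

*Proof.* Put $L_2:=2L_1$. If a cut $q$ divides a marked cut $q_2$, then $N(q)\le Rq_2/q$. So there is $L\in\mathbb N$ such that all pairs $(q,q')$ produced by Lemma 4.4, or by Lemma 4.3 with ratios in $[L_0,L_0L_2]$, satisfy
$$
\max\big(N(q),\ N'(q'),\ |h(q)-h'(q')|\big)\le L.\tag{4-5}
$$

Let $y$ be large and put $z:=100RLL_1y$. We claim that there is a pair satisfying (4-5) such that both heights are at least $49RLy$, and all marked cuts smaller than $q$ or $q'$, in the respective construction, are $O(y)$.

Suppose first that, in one of the constructions, there is a run whose interval of heights meets $[z,L_0^2L_2^3z]$ and has ratio of endpoints at least $L_2$. Then Lemma 4.4 gives the required pair. Indeed, the marked cuts smaller than $q$ or $q'$ do not exceed $q_1$ or $q_1'$ respectively.

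Otherwise, every subinterval $[a,L_2a]$ of $[z,L_0^2L_2^3z]$ contains the height of a marked cut of each construction. Choose successively $q_1$, $q'$ and $q_2$ so that $h(q_1)\in[z,L_2z]$ and both ratios in Lemma 4.3 lie in $[L_0,L_0L_2]$. That lemma gives the required pair.

Apply the claim to any large $y$ to obtain $(p_0,p_0')$. Then apply it repeatedly with $y=h(p_{k-1})$. By Lemma 1.2(2), the resulting sequences satisfy the conditions of Lemma 1.4. ∎

## 5. Classification and applications

### 5.1. Proof of Theorem A

The sets $D_k$ and $D_k'$ have the same cardinality $p_k/p_{k-1}$. Under (3), we have $\delta(D_k,D_k')=O(1/\#D_k)$, so (3) implies (2). Lemma 1.5 shows that (2) implies (1).

Assume (1). Let $(\bar p_k)$ and $(\bar p_k')$ be the sequences from Proposition 4.5, with constants $\bar L$ and $A$ in Lemma 1.4. They define commensurate normal regroupings. By Corollary 2.4,
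$$
\bar p_k/\bar p_{k-1}=\bar p_k'/\bar p_{k-1}'\quad\text{eventually}.
$$
Thus the bounded sequence $\beta\bar p_k-\beta'\bar p_k'$ is eventually multiplied at each step by an integer greater than $1$. So it vanishes eventually, that is, $\bar p_k'=\kappa\bar p_k$. Consequently, for every $L\ge\bar L$, the set $\mathcal Q_L$ contains all but finitely many $\bar p_k$.

Fix such an $L$, and let $(p_k)$ be the sequence from §0. For large $k$, let $j$ be least with $\bar p_j\ge40RLp_{k-1}$. Then $p_k\le\bar p_j$. Hence each marked cut smaller than $p_k$ is smaller than $A\bar p_{j-1}<40RLAp_{k-1}$. The same argument applies to $T'$ and $(\kappa p_k)$.

By Lemma 1.4, both sequences define normal regroupings. They are commensurate by Lemma 1.2(2). Corollary 2.4 now gives (3). ∎

### 5.2. Proofs of Theorems C, D and E

*Proof of Theorem C.* Consider a normal regrouping of $T$, and let $P_k$ be the sum of the gaps of $D_k$ over one period of length at most $M$. If $\#D_k\to\infty$ along a subsequence, then $T^{P_k}\to\mathrm{Id}$ along it. So $(\#D_k)$ is bounded when $T$ is not rigid. If $T$ and $T'$ are isomorphic, Theorem A(3) then yields $D_k=D_k'$ eventually. Hence $S_{p_k}=S'_{\kappa p_k}$ for large $k$.

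Conversely, let $S_q=S'_{q'}$. Then $jq$ is a cut of $T$ exactly when $jq'$ is a cut of $T'$. So $T$ and $T'$ have regroupings with the same sets $D_k$, and Lemma 1.5 applies. ∎

*Proof of Theorem D.* (1) Put $D_k^*:=\max D_k-D_k$. The map $(c_k)\mapsto(\max D_k-c_k)$ reverses the time differences between points of the base. As in Lemma 1.5, it identifies $T^{-1}$ with the map having parameters $(D_k^*,H_k)$. These parameters are normal and commensurate with $(D_k,H_k)$. It remains to apply Corollary 2.4.

(2) Both maps are non-degenerate, and they are weakly mixing by Theorem B(1). Let $\rho$ be an ergodic self-joining of $T^a$. The average of its images under $(T\times T)^i$, $0\le i<a$, is an ergodic self-joining of $T$. It is therefore a graph or the product measure. In both cases it is ergodic under $T^a\times T^a$, so it equals $\rho$. Thus $C(T^a)=C(T)$ and $T^a$ is tame. The same holds for $(T')^b$.

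If these powers are not disjoint, they are isomorphic by Proposition 3.3(2). We may then assume that $T^a=(T')^b$, so that $T'\in C(T)$. By (3-1), $b\,t_k(T')=a$ eventually. Hence $b\mid a$ and $T'=T^{a/b}$. By symmetry $a\mid b$, and we are done. ∎

*Proof of Theorem E.* Let $n_k$ be the largest power of $2$ not exceeding $k+32$. Let $T_\varepsilon$ be the rank-one map defined by the words
$$
v_0=0,\qquad v_{k+1}=v_k^{n_k}\,1^{\varepsilon_k}\,v_k^{n_k}\,1^{1-\varepsilon_k},
$$
where $1$ denotes a spacer. Maps of this shape appear in [dJRu1]. Since $n_k$ is a power of $2$, the construction splits into steps with two cuts and at most one spacer.

The towers corresponding to the words $v_k^{n_k}$ have heights $H_k$ that do not depend on $\varepsilon$. They give the parameters
$$
D_{k+1}=\{0,H_k+\varepsilon_k\}+(2H_k+1)\{0,1,\dots,n_{k+1}-1\}.
$$
The gaps of $D_{k+1}$ alternate between $H_k+\varepsilon_k$ and $H_k+1-\varepsilon_k$. So these parameters are normal. The map $T_\varepsilon$ is rigid because $\#D_k\to\infty$. It is totally ergodic by [Da, Theorem H], because $H_k$ and $H_k+1$ are coprime.

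By Corollary 2.4, $T_\varepsilon$ and $T_{\varepsilon'}$ are isomorphic if and only if $\sum_{k:\,\varepsilon_k\ne\varepsilon_k'}1/n_{k+1}<\infty$. This is the stated condition. ∎

All the maps $T_\varepsilon$ have the same $\beta$, and the density of $S_q$ is $1/(\beta q)$. So an equality $S_q=S'_{q'}$ forces $q=q'$, and then $\varepsilon_k=\varepsilon_k'$ eventually. Thus non-rigidity is essential in Theorem C.

**Example 5.1.** Consider Chacon's construction with an arbitrary initial height $h_0$:
$$
C_{n+1}=\{0,h_n,2h_n+1\},\qquad h_{n+1}=3h_n+1.
$$
The resulting map is non-rigid and totally ergodic by [Da, Theorems G and H]. Its cuts are the powers of $3$. The set $S_{3^n}$ is determined by its first gap $h_n$, and $2h_n+1=3^n(2h_0+1)$.

By Theorems B and C, the maps with initial heights $h_0$ and $h_0'$ are isomorphic if $(2h_0+1)/(2h_0'+1)$ is an integer power of $3$, and disjoint otherwise. For Chacon's spacers, this settles Problem 9 of [Ry] on constructions that differ only in the initial height.
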